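\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pol}{\boldsymbol{\pi}}
\newcommand{\V}{\langle V\rangle}
\newcommand{\pf}{\noindent\textsc{Proof.} }
\newcommand{\rem}{\medskip\noindent\textsc{Remark.} }
\newcommand{\eop}{\hfill\rule{.5em}{.5em}\medskip}

\begin{document}
\title{Scattering of Linear Fields on the Nilgeometric Cosmological Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a spatially closed vacuum Bianchi II spacetime without rotational
symmetry, harmonic analysis turns the Klein--Gordon and Maxwell equations
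into infinite coupled systems of ODEs. We determine the future asymptotics
of these systems on every such background. The map from Cauchy data to
asymptotic data is an isomorphism of Sobolev spaces, with no loss of
derivatives. The harmonics decouple asymptotically if and only if the Kasner
exponents satisfy $|p_1-p_2|<2|p_3|$. Otherwise every nonzero field with zero
fiber average cascades to high modes at an explicit rate, and the pointwise
decay rate depends on an arithmetic property of the compactification.
\end{abstract}

\section{Introduction}

The usual way to solve a linear field equation on a homogeneous cosmology is
to expand the field in harmonics. On a torus each Fourier mode obeys its own
ODE, and much is known about the asymptotics \cite{Pe16,Ri20}. For a
noncommutative symmetry group, the spatial Laplacians at different times need
not commute. Then no fixed basis diagonalizes them, and the harmonics remain
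coupled (see \cite{AV} for conditions under which time can be separated).

The simplest example is the nilgeometric model, that is, Taub's Bianchi II
vacuum solution on a compact quotient $M$ of the Heisenberg group. Tanimoto
\cite{Ta04} decomposed $L^2(M)$ into irreducible representations, constructed
scalar and vector harmonics, and reduced the Klein--Gordon and Maxwell
equations to ODEs. These couple infinitely many harmonics unless the
background is locally rotationally symmetric (LRS). He obtained future
asymptotics for single scalar modes in the LRS case \cite{Ta03,Ta04}, and
later for LRS Bianchi VIII \cite{Ta04b}. He also suggested that the couplings
disappear at late times on non-LRS backgrounds, at least near the LRS one.

Later work on non-LRS Bianchi II backgrounds treats the direction of the
singularity \cite{Ri19}. So do the scattering and asymptotic results on
Kasner backgrounds in \cite{Li,FG,Pe26}. We know of no result on the
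expanding direction for the coupled systems of \cite{Ta04}.

In this paper we solve that problem for both equations, all masses, all Taub
solutions and all lattices. Call a field \emph{generic} if its average over
each circle fiber of $M$ vanishes. The other modes obey finite systems of ODEs
(\S\ref{sec:U1}). Let $\chi_I$ be the invariant frame and $P_I=-i\chi_I$. We
write $\|\cdot\|_s$ for the $H^s(M)$ norm, and normalize the Kasner exponents
so that $p_3=-r<0$ and $p_1\le p_2$.

\begin{theorem}\label{th:main}
Let $\Psi$ be the normalized Klein--Gordon or Maxwell field, and $\e_\pm$ the
orthonormal polarizations, defined in (\ref{eq:Psi}). Let $\Theta(t)$ be the
real function of the commuting operators $P_1,P_3$ defined in
(\ref{eq:Theta}).

(a) Every smooth generic solution determines a unique pair $f=(f_+,f_-)$ of
smooth generic functions with the following property. For each integer
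$s\ge0$ and all large $t$ one can write
\begin{equation}\label{eq:main}
\Psi(t)=e^{-i\Theta(t)}g_+(t)+e^{i\Theta(t)}g_-(t),\qquad
\|g_\pm(t)-\e_\pm f_\pm\|_s\le C_s\,t^{-2r}\|f\|_{s+2}.
\end{equation}

(b) Every smooth generic pair $f$ comes from exactly one solution. For each
$t_0>0$ and each real $s\ge0$, the map from generic Cauchy data at $t_0$ to
$f$ extends to an isomorphism onto the generic pairs in $H^s\times H^s$. The
data space is $H^{s+1/2}\times H^{s-1/2}$ for Klein--Gordon. For Maxwell it
consists of the divergence-free fields in $H^{s-1/2}$.
\end{theorem}

Thus the harmonics of \cite{Ta04}, which diagonalize $P_1^2+P_2^2$, should be
replaced by the continuous family diagonalizing $P_1$. In that representation
the late-time evolution is diagonal on every background.

The theorem has two consequences. First, the suggestion of \cite{Ta04} is
true exactly when $|p_1-p_2|<2|p_3|$. Outside this range every nonzero generic
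solution leaves every finite set of harmonics, and we find the exact growth
of its Sobolev norms (Theorem \ref{th:coupling}). Second, outside this range
the expected pointwise decay holds for all solutions if and only if the orbits
of $\chi_1$ on the base torus are closed (Theorem \ref{th:point}).

Several tools are borrowed. The Hamilton--Jacobi phase follows H\"ormander's
long-range scattering theory \cite{Ho76}. The iterative separation of
frequencies goes back to Taylor \cite{Tay}; see \cite{GW} for a related
diagonalization in Klein--Gordon scattering. The change of variable in
\S\ref{sec:further} is Kuranishi's trick. The relation between nilmanifolds,
theta sums and rational approximation is classical \cite{Ma,FF}. What makes
these tools work here, uniformly in the fiber frequency, is the integrability
of the function $\gamma$ in (\ref{eq:gamma}).

The paper is arranged as follows. Sections \ref{sec:bg} and \ref{sec:rep} set
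up the background and the equations. Section \ref{sec:phase} constructs the
phase, \S\ref{sec:sep} separates the frequencies, and \S\ref{sec:further}
proves Theorem \ref{th:main}. The $U(1)$-symmetric modes are treated in
\S\ref{sec:U1}, and the two applications in
\S\S\ref{sec:coupling}--\ref{sec:point}. A dot denotes $\partial_t$. Constants
may depend on the background, the mass and the number of derivatives. They do
not depend on time, and before \S\ref{sec:point} they do not depend on the
fiber eigenvalue.

\section{The background solution}\label{sec:bg}

Let $G$ be $\R^3$ with the product $(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab')$.
In coordinates $x^I$ its left invariant frame is
\[
\chi_1=\partial_1,\qquad \chi_2=\partial_2+x^1\partial_3,\qquad \chi_3=\partial_3 .
\]
The dual frame $\sigma^I$ has $d\sigma^1=d\sigma^2=0$ and
$d\sigma^3=-\sigma^1\wedge\sigma^2$. Let $\Gamma\subset G$ be any lattice. Then
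$M=\Gamma\backslash G$ is a circle bundle, of arbitrary nonzero Euler class,
over a torus with coordinates $(x^1,x^2)$. Taub's metric \cite{Taub}, in the
form used in \cite{Ta04}, is $-N^2dt^2+\sum q_I(\sigma^I)^2$ with
\[
N^2=1+\beta^2t^{4p_3},\qquad q_j=t^{2p_j}N^2\ \ (j=1,2),\qquad
q_3=16p_3^2\beta^2t^{2p_3}/N^2 .
\]
Here $\beta>0$, $p_3\ne0$ and $\sum p_I=\sum p_I^2=1$.

If $p_3>0$, put $t'=\beta t^{1+2p_3}/(1+2p_3)$. After a diagonal automorphism
of $G$, the metric has the same form, with exponents
\[
(p_1',p_2',p_3')=(p_1+2p_3,\,p_2+2p_3,\,-p_3)/(1+2p_3).
\]
Another automorphism exchanges $p_1$ and $p_2$. These operations change the
lattice but preserve $|p_1-p_2|/|p_3|$. We may therefore assume
\[
(p_1,p_2,p_3)=\frac{(1+u,\ u+u^2,\ -u)}{1+u+u^2},\qquad u\ge1 .
\]
With $r=-p_3$ we have $0<r\le1/3$ and $r<p_1\le p_2<1$. The LRS case is $u=1$.
The exponent that governs the mode coupling will be
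\begin{equation}
\kappa=p_2-p_1-2r=1-2p_1-r=\frac{u^2-2u-1}{1+u+u^2}.
\end{equation}

Set $a_I=N/\sqrt{q_I}$, so that $a_1=t^{-p_1}$, $a_2=t^{-p_2}$ and
$a_3=t^rN^2/(4r\beta)$. Then
\begin{equation}\label{eq:gamma}
\gamma\equiv\frac{a_1a_2}{a_3}=\frac{4r\beta\,t^{-1-2r}}{N^2},\qquad
\int_T^\infty\gamma\,dt=2\arctan(\beta T^{-2r}).
\end{equation}
We fix $T\ge1$ so that this integral is at most $\pi/4$, and take $t\ge T$.

\section{Representations and field equations}\label{sec:rep}

The Klein--Gordon equation with mass $\mathrm m\ge0$ is
\begin{equation}\label{eq:KG}
\ddot\Phi+t^{-1}\dot\Phi+(a_1^2P_1^2+a_2^2P_2^2+W^2)\Phi=0,\qquad
W=(a_3^2P_3^2+\mathrm m^2N^2)^{1/2}.
\end{equation}

For Maxwell's equations we set $\mathrm m=0$. The spatial two-form
$\mathcal D=*(\mathbf E+i\mathbf B)$ satisfies $d\mathcal D=0$ and
$\dot{\mathcal D}=-i\,d(N{*}\mathcal D)$. In terms of the orthonormal
components of $\F=t^{1/2}N(\mathbf E+i\mathbf B)$, these equations read
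\begin{equation}\label{eq:Max}
\dot\F=\mathbf p\times\F+\mathsf K\F+i\gamma\,(0,0,F^3),\qquad
\mathbf p\cdot\F=0 .
\end{equation}
Here $\mathbf p=(a_1P_1,a_2P_2,a_3P_3)$, and $\mathsf K$ is diagonal with
entries $\frac12\sum_J\dot a_J/a_J-\dot a_I/a_I$.

Both equations commute with $P_3$, so each solution is the sum of a generic
one and one annihilated by $P_3$. For generic solutions put
$\varsigma=\mathrm{sign}\,P_3$ and
\begin{equation}\label{eq:Psi}
\begin{array}{lll}
\text{Klein--Gordon:}&\Psi=t^{1/2}(W^{1/2}\Phi,\ iW^{-1/2}\dot\Phi),&
\e_\pm=(1,\pm1)/\sqrt2,\\[2pt]
\text{Maxwell:}&\Psi=W^{-1/2}\F,&\e_\pm=(1,\pm i\varsigma,0)/\sqrt2 .
\end{array}
\end{equation}

The eigenvalues $\mu$ of $P_3$ form a lattice $\mu_0\mathbf Z$, with $\mu_0>0$.
By the Stone--von Neumann theorem, each eigenspace with $\mu\neq0$ is an
orthogonal sum of Schr\"odinger representations \cite{Fol,Ta04}. We realize
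each of these \emph{components} on $L^2(\R_y)$ by
\begin{equation}
P_1=\mu y,\qquad P_2=i\partial_y=-\eta/h,\qquad
h=1/|\mu|,\quad \eta=-ih\partial_y .
\end{equation}
Smooth functions on $M$ have Schwartz components. On generic functions we use
the Sobolev norm $\|f\|_s=\|(\sum P_I^2)^{s/2}f\|$, which on a component is
$h^{-s}\|(1+y^2+\eta^2)^{s/2}f\|$. It suffices to prove estimates on one
component, uniformly for $0<h\le1/\mu_0$.

Regarding $\eta$ also as a phase space variable, define
\[
w=hW,\qquad V=\Big(\frac{a_1y}{w},\frac{a_2\eta}{w}\Big),\qquad
\omega=w\V,\qquad \Omega=\omega/h,
\]
where $\V=(1+|V|^2)^{1/2}$. Put $\lambda=t^{-1-2r}$ and $\epsilon=h/(tw)$.
Uniformly in $h$ we have $w\ge a_3$, $(t\partial_t)^jw=O(w)$, and
\begin{equation}\label{eq:sizes}
w\asymp t^r,\qquad \frac{a_1a_2}{w}\asymp\lambda,\qquad
\frac{a_1}{w}\le Ct^{-2r},\qquad \epsilon\le Ct^{-1-r}\le Ct^{-2r}.
\end{equation}

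\section{The phase function}\label{sec:phase}

Let $L(t)=\int_T^ta_1^2w^{-1}dt'$ and $\Lambda=1+L$. Since
$\dot L\sim4r\beta\,t^{\kappa-1}$, the function $L$ is bounded if $\kappa<0$.
Otherwise, uniformly in $h$,
\begin{equation}\label{eq:L0}
L\sim L_0(t)\equiv
\begin{cases}4r\beta\,t^\kappa/\kappa,&\kappa>0,\\ 4r\beta\log t,&\kappa=0.\end{cases}
\end{equation}
The ratio $a_2/a_1=t^{-\kappa-2r}\le 1$ is nonincreasing. Hence
$La_2/a_1\le\int_T^t\gamma\le1$, and
\begin{equation}\label{eq:key}
\Lambda a_2\le2a_1 .
\end{equation}

\begin{lemma}\label{lem:HJ}
The problem $\dot S=\omega(t,y,S_y)$, $S(T,y)=0$, has a smooth solution on
$[T,\infty)\times\R$. It is even in $y$, and
\begin{equation}\label{eq:Sbounds}
0\le S_{yy}\le\min(2L,\,a_1/a_2),\qquad
|\partial_y^kS|\le C_k\Lambda\quad(k\ge2).
\end{equation}
If $\kappa\ge0$, then $S_{yy}(t,0)\sim L$, and
$\sup_y|\partial_y^kS|=o(L)$ for $k\ge3$.
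\end{lemma}

\pf The characteristics $\dot y=-\omega_\eta$, $\dot\eta=\omega_y$ with initial
value $(y_0,0)$ exist for all $t\ge T$. Put $Y=\partial y/\partial y_0$ and
$\sigma=Y^{-1}\partial\eta/\partial y_0$. As long as $Y>0$,
\[
\dot\sigma=\omega_{yy}+2\omega_{y\eta}\sigma+\omega_{\eta\eta}\sigma^2,\qquad
\dot Y=-(\omega_{y\eta}+\omega_{\eta\eta}\sigma)Y .
\]
The Hessian of $\omega$ lies between $0$ and
$w^{-1}\mathrm{diag}(a_1^2,a_2^2)$. So $\zeta=a_2\sigma/a_1$ satisfies
\[
0\le\dot\sigma\le\dot L\,(1+\zeta^2),\qquad \dot\zeta\le\gamma\,(1+\zeta^2).
\]
Our choice of $T$ gives $0\le\zeta\le1$. It follows that $\sigma\le2L$ and
$|\dot Y/Y|\le2\gamma$. Thus $Y$ stays between two positive constants, and
$y_0\mapsto y$ is a diffeomorphism for every $t$. The method of characteristics
now gives a global solution with $S_{yy}=\sigma$. It is even by uniqueness.

Let $\sigma_k=\partial_y^kS$ with $k\ge3$. Differentiating the equation shows
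that $(\partial_t-\omega_\eta\partial_y)\sigma_k$ is a linear combination of terms
\[
\partial_y^i\partial_\eta^j\omega\cdot\sigma_{k_1+1}\cdots\sigma_{k_j+1},\qquad
i+j\ge2,\quad k_l\ge1,\quad i+\textstyle\sum k_l=k .
\]
Here $|\partial_y^i\partial_\eta^j\omega|\le Cw(a_1/w)^i(a_2/w)^j$. The terms
containing $\sigma_k$ are multiples of $\omega_{y\eta}\sigma_k$ and
$\omega_{\eta\eta}\sigma\sigma_k$, so they are $O(\gamma|\sigma_k|)$. By induction,
each other term is at most $Cw(a_1/w)^{i+j}(\Lambda a_2/a_1)^j$, and $i\ge3$ if
$j=0$. Gronwall's inequality and (\ref{eq:key}) give
\[
\sup_y|\sigma_k|\le C_k\int_T^t\dot L\,
\Big(\frac{a_1}{w}+\frac{\Lambda a_2}{a_1}\Big)dt'\le C_k'\Lambda .
\]

If $\kappa\ge0$, the bracket tends to zero and $L\to\infty$, so the integral
is $o(L)$. On the characteristic $y=\eta=0$ we have
$\dot\sigma=\dot L(1+\zeta^2)$ with $\zeta\le2La_2/a_1\to0$. Hence
$S_{yy}(t,0)\sim L$. \eop

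We define
\begin{equation}\label{eq:Theta}
\Theta(t)=|P_3|\,S(t,P_1/P_3),
\end{equation}
where $S$ is taken at $h=1/|P_3|$. On a component, $U_\pm=e^{\mp i\Theta}$ is
multiplication by $e^{\mp iS/h}$. Therefore
\begin{equation}\label{eq:U}
U_\pm^{-1}P_2U_\pm=P_2\pm|\mu|S_y,\qquad
\|U_\pm f\|_s+\|U_\pm^2f\|_s\le C_s\Lambda^s\|f\|_s .
\end{equation}
The bound follows from (\ref{eq:Sbounds}) and $S_y(t,0)=0$ for integer $s\ge0$,
and by interpolation for real $s\ge0$.

\section{Separation of frequencies}\label{sec:sep}

Let $\Sigma^k$ be the class of possibly matrix valued functions $b(t,V)$ with
\[
|(t\partial_t)^j\partial_V^\alpha b|\le C_{j\alpha}\V^{k-|\alpha|}
\]
uniformly in $h$. Time derivatives in what follows are taken at fixed
$(y,\eta)$. The operator $t\partial_t$ still preserves $\Sigma^k$, because it
changes only by multiples of $V_j\partial_{V_j}$.

Let $\Op$ be the $h$-Weyl quantization in $(y,\eta)$. After rescaling, it is
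the Weyl quantization in $V$ with Planck constant
$\hbar=ha_1a_2/w^2\le C\epsilon$. We use two standard facts
(\cite[\S18.5]{Ho}, \cite[Chs.~4, 8]{Zw}).
\begin{itemize}
\item[(C1)] If $b\in\Sigma^j$ and $c\in\Sigma^k$, then
$\Op(b)\Op(c)\in\Op(bc+\hbar\Sigma^{j+k-2})$.
\item[(C2)] If $c\in\Sigma^{-1}$, then for large $t$, independently of $h$,
the operator $1+\epsilon\Op(c)$ has an inverse in $1+\epsilon\Op(\Sigma^{-1})$.
\end{itemize}
For (C2), Beals' theorem shows that the inverse has a symbol with bounded
derivatives. The Neumann expansion with remainder then gives the decay in $V$.
Time derivatives follow by differentiating the inverse.

Together, (C1) and (C2) show that if $b\in\Sigma^k$ and
$b^{-1}\in\Sigma^{-k}$, then
$\Op(b)^{-1}\in\Op(b^{-1}+\hbar\Sigma^{-k-2})$ for large $t$. Moreover
$\Omega\in(w/h)\Sigma^1$, and
\begin{equation}\label{eq:small}
(w/h)\,\hbar=a_1a_2/w\asymp\lambda .
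\end{equation}
So all composition errors in a generator with leading part of size $\Omega$
are integrable in time. Write $\mathsf J=\mathrm{diag}(1,-1)$.

\begin{lemma}\label{lem:sep}
Fix an integer $n\ge0$. There is a time $t_1$, independent of $h$, such that
for $t\ge t_1$ each field equation is equivalent to an unconstrained system
for $z=(z_+,z_-)$,
\begin{equation}\label{eq:z}
\dot z=\Op\big(-i\Omega\mathsf J+it^{-1}\theta+\lambda d+t^{-1}\epsilon^nc\big)z .
\end{equation}
Here $\theta,d,c\in\Sigma^0$. The matrices $\theta$ and $d$ are diagonal, $c$
is off-diagonal, and $\theta$ is real and vanishes at $V=0$. Furthermore
\begin{equation}\label{eq:E}
\Psi=\Op(\mathsf E_+)z_++\Op(\mathsf E_-)z_-,\qquad
\mathsf E_\pm\in\Sigma^{1/2},\quad \mathsf E_\pm|_{V=0}=\e_\pm+O(\epsilon).
\end{equation}
At time $t_1$, the norm $\|z\|_s$ is equivalent to the data norm in Theorem
\ref{th:main}(b), for every real $s$ and uniformly in $h$.
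\end{lemma}

\pf \emph{Klein--Gordon, $n=0$.} The spatial operator in (\ref{eq:KG}) is
$\Op(\Omega^2)$. Put
\[
z_\pm=(t/2)^{1/2}\big(\Op(\Omega^{1/2})\Phi\pm i\,\Op(\Omega^{-1/2})\dot\Phi\big).
\]
This transformation is invertible for large $t$. By (C1) and (\ref{eq:small}),
\[
\dot z_\pm=\mp i\,\Op(\Omega)z_\pm+
\tfrac12\Op\big(t^{-1}+\dot\Omega/\Omega\big)z_\mp
\quad\text{modulo }\lambda\Op(\Sigma^0)z .
\]
This is (\ref{eq:z}) with $\theta=0$. Inversion gives (\ref{eq:E}) with
$\mathsf E_\pm=(\V^{-1/2},\pm\V^{1/2})/\sqrt2$ modulo $\hbar\Sigma^{-3/2}$.

\emph{Maxwell, $n=0$.} The symbol of $\mathbf p$ is $\varsigma\Omega\mathbf n$,
where $\mathbf n=(V_1,-\varsigma V_2,1)/\V$ lies in the upper hemisphere. Let
$\pol_\pm$ be the image of $\e_\pm$ under the shortest rotation taking
$(0,0,1)$ to $\mathbf n$. This rotation is smooth in $\mathbf n$ on the closed
hemisphere, so $\pol_\pm\in\Sigma^0$. The vectors $\pol_+,\pol_-,\mathbf n$ are
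orthonormal, and $\mathbf p\times\pol_\pm=\mp i\Omega\pol_\pm$ as symbols. Put
\[
z_\pm=\Op(\Omega^{-1/2}\bar\pol_\pm)\cdot\F,\qquad
z_0=\Op(\Omega^{-3/2})(\mathbf p\cdot\F).
\]
The map $\F\mapsto(z_+,z_-,z_0)$ has leading symbol $\Omega^{-1/2}$ times a
unitary matrix. So it is invertible for large $t$, and the constraint is
equivalent to $z_0=0$. Inversion gives (\ref{eq:E}) with
$\mathsf E_\pm=\V^{1/2}\pol_\pm$ modulo $\hbar\Sigma^{-3/2}$.

Conjugate (\ref{eq:Max}) by this map and keep the block acting on $(z_+,z_-)$.
Modulo $\lambda\Sigma^0$, its off-diagonal entries lie in $t^{-1}\Sigma^0$, and
its diagonal entries are
\[
\mp i\Omega-\frac{\dot\Omega}{2\Omega}+\bar\pol_\pm\cdot\mathsf K\pol_\pm
+\dot{\bar\pol}_\pm\cdot\pol_\pm .
\]
The second and third terms cancel, since
\[
2\bar\pol_\pm\cdot\mathsf K\pol_\pm=\mathrm{tr}\,\mathsf K-\mathbf n\cdot\mathsf K\mathbf n
=\sum_In_I^2\,\dot a_I/a_I=\dot\Omega/\Omega .
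\]
The last term lies in $t^{-1}\Sigma^0$ and is imaginary, because
$|\pol_\pm|=1$. It vanishes at $V=0$, because $\pol_\pm$ depends on $t$ only
through $V$. This proves (\ref{eq:z}).

\emph{From $n$ to $n+1$.} Substitute $z=(1+\Op(X))z'$ with
\[
X=\frac{\epsilon^{n+1}\,\mathsf Jc}{2i\V}\in\epsilon^{n+1}\Sigma^{-1}.
\]
The matrix commutator $[-i\Omega\mathsf J,X]$ equals $-t^{-1}\epsilon^nc$ and
cancels the off-diagonal term. The remaining new terms come from $\dot X$,
from products of $X$ with symbols in $t^{-1}\Sigma^0$, and from composition
errors. By (C1), (C2) and (\ref{eq:small}), they lie in
$t^{-1}\epsilon^{n+1}\Sigma^0$. Their diagonal part is absorbed in $\lambda d$
by (\ref{eq:sizes}). The symbols $\mathsf E_\pm$ change by elements of
$\epsilon\Sigma^{-1/2}$.

Finally, at a fixed time an operator in $\Op(\Sigma^k)$ maps $H^{s+k}$ to $H^s$
with norm $O(h^k)$. Applying this to the transformations above and to their
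inverses gives the equivalence of norms. \eop

\section{Further transformation and the scattering map}\label{sec:further}

We now remove the phase by setting $z_\pm=U_\pm v_\pm$. Let $\A^k$ consist of
the functions $a(y,y',\eta)$ all of whose derivatives, including the zeroth,
are $O((1+|y|+|y'|+|\eta|)^k)$, uniformly in $t$ and $h$. Let $\I(a)$ be the
operator with kernel
\[
(2\pi h)^{-1}\int e^{i(y-y')\eta/h}a(y,y',\eta)\,d\eta .
\]
Reduction to a Weyl symbol and the Calder\'on--Vaillancourt theorem
\cite[Ch.~4]{Zw} give
\begin{equation}\label{eq:CV}
\|\I(a)v\|_s\le Ch^k\|v\|_{s+k}\qquad(a\in\A^k,\ k=0,1,2).
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:comm}
[y,\I(a)]=\I((y-y')a)=ih\,\I(a_\eta),\qquad
[\partial_y,\I(a)]=\I(a_y+a_{y'}).
\end{equation}

Put $\bar y=(y+y')/2$ and
\[
\psi=\frac{S(t,y)-S(t,y')}{y-y'}=\int_{-1/2}^{1/2}S_y(t,\bar y+\tau(y-y'))\,d\tau .
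\]
Shifting $\eta$ in the kernel yields the exact formula
\begin{equation}\label{eq:conj}
U_\pm^{-1}\Op(b)U_\pm=\I(\tilde b),\qquad
\tilde b=b(t,\bar y,\eta\mp\psi).
\end{equation}
By Lemma \ref{lem:HJ}, all derivatives of $\psi$ of positive order are
$O(\Lambda)$, and $\psi$ vanishes at the origin. Consider $V$ evaluated at
$(\bar y,\eta\mp\psi)$. By (\ref{eq:key}), all its derivatives of positive order
are $O(a_1/w)$. The chain rule therefore gives
\begin{equation}\label{eq:tilde}
b\in\Sigma^0\ \Rightarrow\ \tilde b\in\A^0,\qquad
b\in\Sigma^1\ \Rightarrow\ \tilde b-b|_{V=0}\in(a_1/w)\A^1 .
\end{equation}

\begin{lemma}\label{lem:v}
Fix an integer $s\ge0$ and take $n=s+3$ in Lemma \ref{lem:sep}. Then
$\dot v=(i\mathcal R+\mathcal B)v$, where $\mathcal R$ is symmetric. For all
integers $0\le j\le s+2$,
\[
\|\mathcal Rv\|_j\le C\lambda\|v\|_{j+2},\qquad
\|[P_I,\mathcal R]v\|_j\le C\lambda\|v\|_{j+1},\qquad
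\|\mathcal Bv\|_j\le C\lambda\|v\|_j .
\]
\end{lemma}

\pf Take $\mathcal R$ diagonal, with the symmetric entries
\[
\mathcal R_\pm=\mp h^{-1}\big(U_\pm^{-1}\Op(\omega)U_\pm-\dot S\big)
+t^{-1}U_\pm^{-1}\Op(\theta_\pm)U_\pm .
\]
Taylor's formula gives $\psi-S_y(\bar y)=(y-y')\psi_1$ with
$\psi_1\in\Lambda\A^0$. Since $\omega$ is even in $\eta$, the Hamilton--Jacobi
equation shows that the operator in parentheses has amplitude
\[
\omega(\bar y,\eta\mp\psi)-\omega(\bar y,\mp S_y(\bar y))
=\big(\eta\mp(y-y')\psi_1\big)Q,
\]
where
\[
Q=\int_0^1\omega_\eta\big(\bar y,\ \tau(\eta\mp\psi)\mp(1-\tau)S_y(\bar y)\big)\,d\tau .
\]
By (\ref{eq:comm}) we may replace this amplitude by
$\rho=\eta Q\mp ih\psi_1Q_\eta$.

We have $\omega_\eta\in a_2\Sigma^0$ and
$\omega_{\eta\eta}\in(a_2^2/w)\Sigma^0$, and $Q$ vanishes at the origin. The
chain rule argument for (\ref{eq:tilde}) shows that all derivatives of $Q$ of
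positive order are $O(a_1a_2/w)=O(\lambda)$. It also shows that
$Q_\eta\in(a_2^2/w)\A^0$, so $\psi_1Q_\eta\in\lambda\A^0$ by (\ref{eq:key}).
Hence $\rho\in\lambda\A^2$, and its first derivatives lie in $\lambda\A^1$.

Since $\theta$ vanishes at $V=0$, (\ref{eq:tilde}) and (\ref{eq:sizes}) give
$t^{-1}\tilde\theta_\pm\in\lambda\A^1$. Thus
$\mathcal R_\pm=h^{-1}\I(\rho')$, where $\rho'$ has the same two properties as
$\rho$. The bounds on $\mathcal R$ follow from (\ref{eq:CV}) and
(\ref{eq:comm}).

The entries of $\mathcal B$ are $\lambda\I(\tilde d)$ on the diagonal and
$t^{-1}\epsilon^n\I(\tilde c)U_\mp^2$ off it. By (\ref{eq:U}), their norms on
$H^j$ are at most $C(\lambda+t^{-1}\epsilon^n\Lambda^j)$. This is $O(\lambda)$,
because $\epsilon\Lambda\le C$ and $n\ge j+1$. \eop

\noindent\textsc{Proof of Theorem \ref{th:main}.}
For $j\le s+2$ let $\mathcal E_j=\sum\|P^\alpha v\|^2$, summed over all words
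$P^\alpha$ of length $j$ in the $P_I$. Then $\mathcal E_j\asymp\|v\|_j^2$. The
symmetry of $\mathcal R$ and Lemma \ref{lem:v} give
$|\dot{\mathcal E}_j|\le C\lambda\mathcal E_j$. Since $\lambda$ is integrable,
\begin{equation}\label{eq:two}
\|v(t)\|_j\asymp\|v(t_1)\|_j\qquad(t\ge t_1).
\end{equation}
Also $\|\dot v\|_s\le C\lambda\|v\|_{s+2}$. So $v(t)$ has a limit $f$ in $H^s$, and
\begin{equation}\label{eq:rate}
\|v(t)-f\|_s\le Ct^{-2r}\|v(t)\|_{s+2},\qquad \|f\|_s\asymp\|v(t_1)\|_s .
\end{equation}

By (\ref{eq:E}) we have $\Psi=U_+g_++U_-g_-$, with
$g_\pm=U_\pm^{-1}\Op(\mathsf E_\pm)U_\pm v_\pm$. By (\ref{eq:tilde}) and
(\ref{eq:sizes}),
\[
\|g_\pm-\e_\pm v_\pm\|_s\le Ct^{-2r}\|v\|_{s+1}.
\]
In particular $f_\pm=\lim e^{\pm i\Theta}\,\bar\e_\pm\cdot\Psi$ in $L^2$. Hence
$f$ is unique and does not depend on $s$.

At the fixed time $t_1$ the operators $U_\pm$ are bounded on $H^s$, together
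with their inverses. So (\ref{eq:rate}) and Lemma \ref{lem:sep} show that
$\|f\|_s$ is equivalent to the data norm at $t_1$. Well-posedness on compact
time intervals transfers this to $t_0$. As $s$ is arbitrary, $f$ is smooth.
The same equivalence at level $s+2$, with (\ref{eq:two}), gives
$\|v(t)\|_{s+2}\le C\|f\|_{s+2}$. All constants are uniform in $h$, so we may
sum over the components. This proves (a).

The map from data to $f$ is bounded below, so its extension has closed range.
Given a smooth pair $f$ and a time $t'\ge t_1$, take the solution with
$v(t')=f$. By (\ref{eq:rate}), its limit differs from $f$ by $O(t'^{-2r})$ in
$H^s$. The range is therefore dense, and (b) holds for integer $s$.
Interpolating the map $z(t_1)\mapsto f$ and its inverse gives (b) for real
$s$. The isomorphisms for different $s$ are consistent, so they restrict to a
bijection of smooth data. \eop

\section{$U(1)$-symmetric modes}\label{sec:U1}

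The modes with $\mu=0$ are the characters $e^{i(k_1x^1+k_2x^2)}$ of the base
torus. They need only the classical Liouville--Green argument, which we
include for completeness. Put
\[
\Omega=(a_1^2k_1^2+a_2^2k_2^2+\mathrm m^2N^2)^{1/2}.
\]

Suppose $\Omega\ne0$. Then $\Omega\ge t^{-p_2}/C$, uniformly in $k$. Define
$z_\pm$ as in \S\ref{sec:sep}, with numbers in place of operators. For Maxwell
use $\mathbf n=\mathbf p/\Omega$ and
$\pol_\pm=(\hat{\mathbf z}\pm i\,\mathbf n\times\hat{\mathbf z})/\sqrt2$, where
$\hat{\mathbf z}=(0,0,1)$. Then $\dot{\bar\pol}_\pm\cdot\pol_\pm=0$, and in
both cases
\[
\dot z=(-i\Omega\mathsf J+t^{-1}c+O(\lambda))z ,
\]
with $c$ off-diagonal and $c$, $t\dot c$ bounded. The substitution
$z=(1+\mathsf Jc/(2it\Omega))z'$ leaves the error $O(t^{p_2-2}+\lambda)$, which
is integrable. We obtain the following.

\begin{prop}
If $\Omega\ne0$, the limits of $\exp(\pm i\int_T^t\Omega)\,z_\pm(t)$ exist. They
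depend on $z(T)$ through a matrix which is bounded, together with its inverse,
uniformly in $k$.
\end{prop}

If $\Omega=0$, then $\Phi=c_1+c_2\log t$, and (\ref{eq:Max}) is a diagonal
system. All solutions of both equations are now accounted for.

\section{Application to mode coupling}\label{sec:coupling}

The harmonics $\varphi_l$ of \cite{Ta04} are the Hermite functions of a
component, with $(P_1^2+P_2^2)\varphi_l=|\mu|(2l+1)\varphi_l$. If the couplings
disappear, each coefficient should oscillate with the phase
$\Theta_0=\int_T^tW\,dt'$, which does not depend on $l$.

\begin{theorem}\label{th:coupling}
Let $\Psi$ be a nonzero smooth generic solution of either equation.

(a) Suppose $|p_1-p_2|<2|p_3|$, that is, $\kappa<0$ or $u<1+\sqrt2$. Then
\[
\Psi=e^{-i\Theta_0}\e_+c_++e^{i\Theta_0}\e_-c_-+R(t),
\]
where $R$ is $O(t^\kappa)$ in $L^2$ and tends to zero in every $H^s$. Theorem
\ref{th:main}(b) holds with $(c_+,c_-)$ in place of $f$.

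(b) Suppose $|p_1-p_2|\ge2|p_3|$. Then $\|\Psi\|\to\|f\|>0$, but $\Psi\to0$
weakly in $L^2$. For every integer $s\ge1$, with $L_0$ as in (\ref{eq:L0}),
\begin{equation}\label{eq:growth}
\lim_{t\to\infty}L_0(t)^{-s}\,\|\Psi(t)\|_s=\|P_1^sf\|>0 .
\end{equation}
\end{theorem}

\pf (a) Since $S_y(t,0)=0$, we have $S(t,0)/h=\Theta_0$. Put
$\Theta_1=\Theta-\Theta_0$. By (\ref{eq:Sbounds}), $a_2|S_y|\le a_1|y|$, so
\[
0\le\dot\Theta_1=\frac{\omega(t,y,S_y)-w}{h}\le\frac{\dot L\,y^2}{h}
\le Ct^{\kappa-1}P_1^2 .
\]
Thus $\Theta_1$ increases to a limit $\Theta_\infty$, with
$\Theta_\infty-\Theta_1\le Ct^\kappa P_1^2$. Since $\Lambda$ is bounded,
(\ref{eq:U}) shows that $e^{\pm i\Theta_1}$ are uniformly bounded on each $H^s$.
Their limits $e^{\pm i\Theta_\infty}$ are therefore automorphisms of each $H^s$.
Put $c_\pm=e^{\mp i\Theta_\infty}f_\pm$. The $L^2$ bound on $R$ follows from
(\ref{eq:main}) and $\kappa\ge-2r$. Convergence in $H^s$ follows by
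interpolation.

(b) The limit of $\|\Psi\|$ follows from (\ref{eq:main}) and $\e_+\perp\e_-$.
By Lemma \ref{lem:HJ}, $S_{yy}/L_0\to1$ locally uniformly in $y$. Van der
Corput's lemma then gives $\int e^{\mp iS/h}\phi\,dy\to0$ for every
$\phi\in C_0^\infty(\R)$. By density, the unitary operators $U_\pm$ tend weakly
to zero, and so does $\Psi$.

Lemma \ref{lem:HJ} also shows that $S_y/L_0\to y$ with all derivatives, with
polynomial bounds in $y$. By (\ref{eq:U}), the operators
$L_0^{-1}U_\pm^{-1}P_IU_\pm$ are uniformly bounded from $H^{j+1}$ to $H^j$. They
converge strongly to $\pm\varsigma P_1$ if $I=2$, and to zero otherwise.

Now apply a word $P^\alpha$ of length $s$ to (\ref{eq:main}) and divide by
$L_0^s$. Only the word $P_2^s$ survives, and
\[
L_0^{-s}P_2^s\Psi=\sum_\pm U_\pm\e_\pm(\pm\varsigma P_1)^sf_\pm+o(1)
\quad\text{in }L^2 .
\]
The two terms are orthogonal, which gives (\ref{eq:growth}). The limit is
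positive because $P_1=\mu y$ has no kernel. \eop

In case (b), the coefficients of $\Psi$ in \emph{any} fixed orthonormal basis
tend to zero. Within one component, the mean value of the index $l$ grows like
$t^{2\kappa}$, or like $\log^2t$ at the threshold. The threshold exponents are
\[
(p_1,p_2,p_3)=\tfrac17\,(4-\sqrt2,\ 2+3\sqrt2,\ 1-2\sqrt2).
\]

\rem In the LRS case $\kappa=-2/3$, and
\[
\frac{W}{|\mu|}=\frac{3}{4\beta}t^{1/3}+\frac{2\beta\mathrm m^2}{3\mu^2}t^{-1/3}
+\Big(\frac{3\beta}{4}-\frac{8\beta^3\mathrm m^4}{27\mu^4}\Big)t^{-1}+O(t^{-5/3})
\]
for fixed $\mu$. So (a) contains the asymptotic solution of \cite{Ta04}, and
adds an error rate.

\section{Application to pointwise decay}\label{sec:point}

For smooth generic solutions, Theorem \ref{th:main} gives the $L^2(M)$ decay
rates $t^{-(1+r)/2}$ for $\Phi$ and $t^{-(1-r)/2}$ for $\mathbf E+i\mathbf B$.
We ask whether the same rates hold pointwise:
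\begin{equation}\label{eq:sup}
\sup_M|\Phi|=O(t^{-(1+r)/2}),\qquad
\sup_M|\mathbf E+i\mathbf B|=O(t^{-(1-r)/2}).
\end{equation}

\begin{theorem}\label{th:point}
If $\kappa<0$, or if the orbits of $\chi_1$ on the base torus are closed, then
(\ref{eq:sup}) holds for all smooth generic solutions. Otherwise each bound in
(\ref{eq:sup}) fails for an open dense set of smooth generic data.
\end{theorem}

\pf The operators $(t^{-r}W)^{\pm1/2}$ commute with $\Theta$ and are uniformly
bounded from $H^5$ to $H^4$. By (\ref{eq:main}), the fields divided by the
rates in (\ref{eq:sup}) have the form $U_+g'_++U_-g'_-$, with $g'_\pm$ bounded
in $H^4\subset C^2$. If $\kappa<0$, then $U_\pm$ are uniformly bounded on $H^4$,
and (\ref{eq:sup}) follows.

Suppose next that the orbits are closed. Then the $\R^2$-action generated by
$\chi_1$ and $\chi_3$ has two-dimensional tori as orbits, and their period
lattices range over a compact set. On each orbit $O$, the operator $U_\pm$ is a
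Fourier multiplier of modulus one. The Sobolev inequality on $O$ gives
\[
\sup_O|U_\pm g'|\le C\|g'\|_{H^2(O)}\le C\|g'\|_{C^2(M)},
\]
which proves (\ref{eq:sup}).

Now let $\kappa\ge0$, and suppose the orbits are not closed. We first prove an
inequality. Let $\ell(1,\phi)$, with $\ell>0$, be a vector of the lattice of
the base torus, and put $P=P_1+\phi P_2$. The operator $e^{i\ell P}$ is right
translation by the product of an element of $\Gamma$ and a central element. By
the group law, on the eigenspace $P_3=\mu$ it is multiplication by a constant
phase times $e^{i\mu\ell(\phi x^1-x^2)}$. This is a nontrivial character of the
base torus, so its values are uniformly distributed on the circle. Hence, for
$F$ in that eigenspace and any interval $\Delta$,
\begin{equation}\label{eq:dens}
\|1_\Delta(P)F\|^2\le\frac{\ell|\Delta|}{2\pi}\,\mathrm{vol}(M)\,\sup_M|F|^2 .
\end{equation}

Fix one component, and consider the solutions whose $f_+$ does not vanish at
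$y=0$ in that component. By Theorem \ref{th:main}(b), their data form an open
dense set. Let $F(t)$ be the projection of the first entry of $\Psi$ to the
eigenspace $P_3=\mu$. This projection is an average over the fibers, and
$W\asymp t^r$ on the eigenspace. So (\ref{eq:sup}) would make $\sup|F|$ bounded.
In our component $F$ equals $U_+g^1_++U_-g^1_-$, where $g^1_\pm\to f_\pm/\sqrt2$
in $H^2$. In particular $g^1_\pm$ converge uniformly in $y$ and have bounded
total variation.

The direction $(1,0)$ is irrational for the lattice. The convergents of a
continued fraction alternate around their limit, so there is a sequence of
lattice vectors $\ell(1,\phi)$ with
\[
\phi\to0,\qquad \mathrm{sign}\,\phi=-\varsigma,\qquad \ell^2|\phi|\le C .
\]
The function $\sigma_0(t)=S_{yy}(t,0)$ is continuous and tends to infinity. For
each small $\phi$ in the sequence, choose $t$ with $\sigma_0=1/|\phi|$. Put
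$\Lambda_4=1+\sup_y|\partial_y^4S|$ and $\delta=(\sigma_0\Lambda_4)^{-1/8}$. Lemma
\ref{lem:HJ} gives $\Lambda_4=o(\sigma_0)$, so along the sequence
\[
\delta\to0,\qquad \Lambda_4\delta^4\to0,\qquad \sigma_0\delta^4\to\infty .
\]

Take a real Schwartz function $\vartheta$ with integral one, whose Fourier
transform is supported in $[-1,1]$. In our component define
\[
J(y)=e^{-i\sigma_0y^2/(2h)}\,\vartheta(y/\delta).
\]
Conjugation by the exponential turns $P=\mu y+i\phi\partial_y$ into
$i\phi\partial_y$, because $\phi\sigma_0/h=-\mu$. So $J$ has $P$-spectrum in
$\Delta=[-|\phi|/\delta,|\phi|/\delta]$.

Since $S$ is even, $|S(y)-S(0)-\sigma_0y^2/2|\le\Lambda_4y^4$. Dominated
convergence in the variable $y/\delta$ gives
\[
|\langle J,U_+g^1_+\rangle|=\delta\,\big(|f_+(0)|/\sqrt2+o(1)\big).
\]
The phase in $\langle J,U_-g^1_-\rangle$ has second derivative at least
$\sigma_0/h$, since $S_{yy}\ge0$. By van der Corput's lemma this term is
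$O(\sigma_0^{-1/2})=o(\delta)$. As $\|J\|^2=\delta\|\vartheta\|^2$, we obtain
$\|1_\Delta(P)F\|^2\ge c\,\delta$ for some $c>0$. Now (\ref{eq:dens}) gives
\[
\sup_M|F|^2\ge\frac{c'\delta^2}{\ell|\phi|}\ge c''(\sigma_0\delta^4)^{1/2}\to\infty .
\]
So (\ref{eq:sup}) fails. \eop

\section{Conclusion}

We have obtained three results for the Klein--Gordon and Maxwell fields on the
nilgeometric model: \textbf{(i)} a parametrization of the solutions by
asymptotic data, with no loss of derivatives, on every background (Theorem
\ref{th:main} and \S\ref{sec:U1}); \textbf{(ii)} the exact range
$|p_1-p_2|<2|p_3|$ in which the harmonics decouple, and the rate of the
cascade outside it (Theorem \ref{th:coupling}); and \textbf{(iii)} a necessary
and sufficient condition for pointwise decay at the $L^2$ rate (Theorem
\ref{th:point}).

For a given topology, the irreducible decomposition of $L^2(M)$ does not
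depend on the moduli of the lattice, and neither do the rates in (ii). The
pointwise decay does. When $\kappa\ge0$, an arbitrarily small rotation of the
lattice can destroy or restore (\ref{eq:sup}).

We have not determined the sharp pointwise rate in the irrational case. Nor
have we treated gravitational perturbations. Section \ref{sec:further} uses
the field equation only through Lemma \ref{lem:sep}, so an analogue of that
lemma for the gauge invariant perturbations is the natural next step.

\begin{thebibliography}{99}
\bibitem{Pe16} O. Lindblad Petersen, The mode solution of the wave equation in
Kasner spacetimes and redshift, arXiv:1503.02411.
\bibitem{Ri20} H. Ringstr\"om, Linear systems of wave equations on cosmological
backgrounds with convergent asymptotics, arXiv:1707.02803.
\bibitem{AV} Z. Avetisyan and R. Verch, Explicit harmonic and spectral analysis
in Bianchi I--VII type cosmologies, arXiv:1212.6180.
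\bibitem{Ta04} M. Tanimoto, Harmonic analysis of linear fields on the
nilgeometric cosmological model, arXiv:gr-qc/0402058.
\bibitem{Ta03} M. Tanimoto, Linear perturbations of spatially locally
homogeneous spacetimes, arXiv:gr-qc/0306087.
\bibitem{Ta04b} M. Tanimoto, Scalar fields on $\widetilde{\mathrm{SL}}(2,\R)$ and
$H^2\times\R$ geometric spacetimes and linear perturbations,
arXiv:gr-qc/0410061.
\bibitem{Ri19} H. Ringstr\"om, A unified approach to the Klein--Gordon equation
on Bianchi backgrounds, arXiv:1808.00786.
\bibitem{Li} W. Li, Scattering towards the singularity for the wave equation and
the linearized Einstein--scalar field system in Kasner spacetimes,
arXiv:2401.08437.
\bibitem{FG} A. Franco Grisales, Asymptotics of solutions to silent wave
equations, arXiv:2310.03582.
\bibitem{Pe26} O. Petersen, The linear instability of Kasner spacetimes,
arXiv:2609.20809.
\bibitem{Ho76} L. H\"ormander, The existence of wave operators in scattering
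theory, Math. Z. \textbf{146} (1976) 69.
\bibitem{Tay} M. E. Taylor, Reflection of singularities of solutions to systems
of differential equations, Comm. Pure Appl. Math. \textbf{28} (1975) 457.
\bibitem{GW} C. G\'erard and M. Wrochna, Hadamard property of the in and out
states for Klein--Gordon fields on asymptotically static spacetimes, Ann. Henri
Poincar\'e \textbf{18} (2017) 2715.
\bibitem{Ma} J. Marklof, Limit theorems for theta sums, Duke Math. J.
\textbf{97} (1999) 127.
\bibitem{FF} L. Flaminio and G. Forni, Equidistribution of nilflows and
applications to theta sums, Ergodic Theory Dynam. Systems \textbf{26} (2006) 409.
\bibitem{Taub} A. H. Taub, Empty space-times admitting a three parameter group
of motions, Ann. Math. \textbf{53} (1951) 472.
\bibitem{Fol} G. B. Folland, \emph{Harmonic Analysis in Phase Space} (Princeton
University Press, 1989).
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
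Operators III} (Springer, 1985).
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis} (American Mathematical
Society, 2012).
\end{thebibliography}
\end{document}
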